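\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathbf H}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\begin{document}
\title[Extremals for one-sheeted hyperboloids]{Existence and nonexistence of extremals for Fourier restriction to one-sheeted hyperboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $L^2$ to $L^p$ adjoint Fourier restriction inequality on a hyperboloid of any signature in $\R^n$, $n\ge3$, has extremizers for every non-endpoint exponent, and that extremizing sequences are precompact modulo symmetries. At the upper endpoint, precompactness is equivalent to a strict inequality with the best constant for the cone. For the one-sheeted hyperboloid in $\R^3$ we settle the whole range $4\le p\le 6$: extremizers exist if and only if $p<6$.
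\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The exponents $p$ for which the adjoint Fourier restriction operator of a quadric maps $L^2$ into $L^p$ were found by Strichartz \cite{Str}. Whether the operator norm is attained has since been studied for the paraboloid \cite{Fo,Sh}, the cone \cite{Ca,Fo,Ra}, the sphere \cite{CS,Fo2,FLS}, the two-sheeted hyperboloid \cite{COS,COSS,Q1} and the saddle \cite{BOS2,COSa,DMPS}. For the one-sheeted hyperboloid, to our knowledge, a single case has been settled. Quilodr\'an \cite{Q2} proved that extremizers exist in $\R^4$ when $p=4$, and asked about the other dimensions and exponents. Bruce, Oliveira e Silva and Stovall \cite[Section 1.4]{BOS2} recently raised the question for the remaining hyperboloids in Strichartz's list, and pointed to antipodal points and the lack of scaling as obstacles in $\R^3$. Here we treat all non-endpoint cases, and also both endpoints for the one-sheeted hyperboloid in $\R^3$.

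Let $n\geq3$ and let $J=\operatorname{diag}(1,\dots,1,-1,\dots,-1)$ be an $n\times n$ matrix in which both signs occur. Put $B(\xi,\eta)=\xi\cdot J\eta$ and $Q(\xi)=B(\xi,\xi)$. We equip the hyperboloid $\{Q=1\}$ with the measure and the extension operator
\[
\dd\mu(\xi)=\delta\bigl(\tfrac12(Q(\xi)-1)\bigr)\dd\xi,\qquad Tf(x)=\int e^{ix\cdot\xi}f(\xi)\dd\mu(\xi).
\]
The (full) \emph{one-sheeted hyperboloid} is the case $Q(\xi',\tau)=|\xi'|^2-\tau^2$. Then $\mu$ equals $\dd\xi'/\sqrt{|\xi'|^2-1}$ on each half, and for $n=4$ the operator $T$ is the one called $\overline T$ in \cite{Q2}. By \cite{Str},
\begin{equation}\label{eq:str}
\|Tf\|_{L^p(\R^n)}\le \HH_p\|f\|_{L^2(\mu)},\qquad p_*:=\frac{2(n+1)}{n-1}\le p\le\frac{2n}{n-2}=:p^*,
\end{equation}
where $\HH_p<\infty$ stands for the optimal constant. For $p=p^*$ the analogous inequality holds on the full cone $\{Q=0\}$ with the measure $\delta(Q/2)$. We call its optimal constant $\CC$.

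Let $\mathcal L$ be the group of linear maps that preserve $Q$. By a \emph{symmetry} we mean a map $f\mapsto e^{ix_0\cdot\xi}f(L\xi)$ with $x_0\in\R^n$ and $L\in\mathcal L$. Symmetries preserve both sides of \eqref{eq:str}.

\begin{define}
A nonzero function giving equality in \eqref{eq:str} is an \emph{extremizer}. A sequence of complex valued functions with $\|f_k\|_2=1$ and $\|Tf_k\|_p\to\HH_p$ is \emph{extremizing}. We say that \emph{compactness holds at $p$} if every extremizing sequence has a subsequence which, after a symmetry is applied to each term, converges in $L^2(\mu)$. The limit is then an extremizer.
\end{define}

We prove three theorems. The first two hold for every $n\ge3$ and every indefinite $Q$.

\begin{teo}\label{thm:1}
If $p_*<p<p^*$, then compactness holds at $p$. In particular, \eqref{eq:str} has extremizers.
\end{teo}

\begin{teo}\label{thm:2}
We have $\HH_{p^*}\ge\CC$, and compactness holds at $p^*$ if and only if $\HH_{p^*}>\CC$.
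\end{teo}

\begin{teo}\label{thm:3}
Consider the one-sheeted hyperboloid in $\R^3$, for which $[p_*,p^*]=[4,6]$.
\begin{itemize}
\item[(i)] If $4\le p<6$, then compactness holds at $p$ and extremizers exist.
\item[(ii)] If $p=6$, then $\HH_6=\CC$ and extremizers do not exist.
\end{itemize}
\end{teo}

\begin{remark}
For the one-sheeted hyperboloid in $\R^4$, the inequality $\HH_4>\CC$ is \cite[Proposition 4.3]{Q2}. Theorems \ref{thm:1} and \ref{thm:2} therefore extend \cite[Theorem 1.3]{Q2} from $p=4$ to $\frac{10}3<p\le4$. Theorem \ref{thm:3} shows that the analog of that endpoint result is false in $\R^3$. It also contrasts with the two-sheeted hyperboloid in $\R^3$, which has no extremizers at $p=4$ \cite{Q1}. The counterpart of Theorem \ref{thm:1} for one sheet of the two-sheeted hyperboloid is due to Carneiro, Oliveira e Silva, Sousa and Stovall \cite{COS,COSS}. Their higher dimensional proof rests on bilinear restriction estimates for elliptic surfaces, which are not available here.
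\end{remark}

Some of the questions in \cite{Q2} remain open. We do not treat $p=p_*$ when $n\ge4$, and we do not decide whether $\HH_{p^*}>\CC$ when $n\ge5$. We also consider only the full hyperboloid and not its upper half.

\subsection{Organization of the paper and outline of the proofs}

As in \cite{CS,FLS,Q2}, we identify the ways in which an extremizing sequence can degenerate and exclude them by comparing best constants. Here a sequence can degenerate to the cone when $p=p^*$, or to a pair of antipodal saddles when $n=3$ and $p=4$.

Section \ref{sec:lorentz} contains preliminaries and the geometric lemma which replaces cap decompositions. It says that a set with many almost $B$-orthogonal parallelograms has a large part in a Lorentz image of a ball. In Section \ref{sec:cone} we compare with the cone and prove Theorem \ref{thm:3}(ii) by a pointwise inequality between kernels. In Section \ref{sec:saddle} we prove that, in $\R^3$,
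\begin{equation}\label{eq:strict}
\tfrac32\PP^4<5.04\,(2\pi)^3<5.14\,(2\pi)^3<\HH_4^4,
\end{equation}
where $\PP$ is the best constant for the saddle. The value of $\PP$ is unknown, and Gaussians do not attain it \cite{COSa}, so the usual perturbation of an explicit extremizer is not possible. We prove an upper bound for $\PP$ instead.

In Section \ref{sec:dyadic} we select a level set of $Tf$ and localize it with the geometric lemma. Theorems \ref{thm:1} and \ref{thm:2} follow in Section \ref{sec:conv-cone}. Section \ref{sec:conv-saddle} completes the proof of Theorem \ref{thm:3}. Only there do we need a restriction theorem beyond \cite{Str}, namely that of \cite{BOS}.

\subsection{Notation and some definitions}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n$, $p$ and any indicated parameters, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The Fourier transform is $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\dd x$.

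For a real quadratic polynomial $P$, the measure $\delta(P)$ is surface measure on $\{P=0\}$ divided by $|\nabla P|$, and $T_P$ is its extension operator. Thus $T_P^*g$ is the restriction of $\hat g$ to $\{P=0\}$. We manipulate such measures by the coarea formula, as explained in \cite{FoOS}. For $P=(Q-\eps)/2$ we write $\mu_\eps$ and $T_\eps$, so that $T_1=T$ and $T_0$ belongs to the cone.

The Fourier multiplier with symbol $e^{isQ/2}$ is denoted $\cU_s$. Its kernel is $c_{\pm}|s|^{-n/2}e^{-iQ(x)/2s}$ for $\pm s>0$, and so
\begin{equation}\label{eq:disp}
|\cU_sg(x)|=(2\pi|s|)^{-n/2}\bigl|(e^{-iQ/2s}g)^\wedge(-Jx/s)\bigr|.
\end{equation}

\section{Lorentz invariance, local compactness and parallelograms}\label{sec:lorentz}

\subsection{Lorentz invariance and scaling}
The group $\mathcal L$ is closed under transposition. Hence applying symmetries to $f$ amounts to replacing $u=Tf$ by the functions $u(x_0+Lx)$, with $x_0\in\R^n$ and $L\in\mathcal L$.

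For $\eps>0$, the function $F(\xi)=\eps^{-(n-2)/4}f(\xi/\sqrt\eps)$ satisfies
\begin{equation}\label{eq:scaling}
\|F\|_{L^2(\mu_\eps)}=\|f\|_{L^2(\mu)},\qquad T_\eps F(x)=\eps^{n/(2p^*)}Tf(\sqrt\eps\,x).
\end{equation}
Thus $T_\eps\colon L^2(\mu_\eps)\to L^{p^*}$ has norm $\HH_{p^*}$ for all $\eps>0$.

\subsection{Local compactness and the Euler--Lagrange equation}
The next three lemmas are standard.

\begin{lemma}\label{lem:trace}
Let $P$ be a real quadratic polynomial, and let $F\in L^2(\delta(P))$ be supported where $|\nabla P|\ge R>0$. Then
\[
\int_{[-r,r]^n}|T_PF|^2\lesssim rR^{-1}\|F\|_2^2\qquad\text{for all }r>0.
\]
\end{lemma}
\begin{proof}
Splitting $F$ into $2n$ pieces, we may assume that $\pm\partial_jP\ge R/\sqrt n$ on its support, for one $j$ and one sign. A quadratic in one variable has at most one root at which its derivative has a given sign. The support is therefore a graph over the variables other than $\xi_j$, and the measure has density $|\partial_jP|^{-1}\lesssim R^{-1}$ on it. Apply Plancherel's theorem for fixed $x_j$ and integrate over $|x_j|\le r$.
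\end{proof}

\begin{lemma}\label{lem:loc}
If $0<\eps_k\le1$ and $\|F_k\|_{L^2(\mu_{\eps_k})}\le1$, then $\{T_{\eps_k}F_k\}_k$ is precompact in $L^2_{\rm loc}(\R^n)$.
\end{lemma}
\begin{proof}
Testing $T_\eps^*$ on a Schwartz function gives $\mu_\eps(\{|\xi|\le R\})\lesssim_R1$. The contributions of $\{|\xi|\le R\}$ are thus bounded in $C^1$, and hence locally precompact. By Lemma \ref{lem:trace}, the rest is $O(R^{-1/2})$ in $L^2$ of any fixed cube.
\end{proof}

\begin{lemma}\label{lem:EL}
Let $S_k$ be operators of norm $H$ from Hilbert spaces into $L^p$. Suppose that $\|F_k\|=1$ and that $U_k=S_kF_k$ satisfies $\|U_k\|_p\to H$. Then
\[
\|S_k^*(|U_k|^{p-2}U_k)-H^pF_k\|\to0 .
\]
\end{lemma}
\begin{proof}
The vector $S_k^*(|U_k|^{p-2}U_k)$ has norm at most $H^p$, and its inner product with $F_k$ is $\|U_k\|_p^p\to H^p$. Expand the square.
\end{proof}

\subsection{Parallelograms}
A \emph{parallelogram in $E\subset\R^n$} is a triple $(x,a,b)\in\R^{3n}$ such that $x$, $x+a$, $x+b$ and $x+a+b$ lie in $E$. The set of these has measure $\|\one_E*\one_E\|_2^2\le|E|^3$. The proof below is a form of dependent random choice \cite{FS}.

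\begin{lemma}\label{lem:par}
Let $0<|E|<\infty$ and $\rho,\eta>0$. Suppose that the parallelograms in $E$ with $|B(a,b)|\le\rho$ have measure at least $\eta|E|^3$. Then there are $E'\subset E$ and $L\in\mathcal L$ with
\[
|E'|\ge\frac{\eta^{n+1}}{n+1}|E|,\qquad \operatorname{diam}(L^{-1}E')\lesssim\sqrt\rho .
\]
\end{lemma}
\begin{proof}
By Fubini's theorem and a translation of $E$, we may assume that
\[
G=\{(a,b)\in E^2\colon a+b\in E,\ |B(a,b)|\le\rho\}
\]
has measure at least $\eta|E|^2$. Choose $a,b_0,\dots,b_n$ independently and uniformly in $E$. By Jensen's inequality, all the pairs $(a,b_i)$ lie in $G$ with probability at least $\eta^{n+1}$.

The vectors $b_0,\dots,b_n$ satisfy a nontrivial linear relation. Dividing by a coefficient of largest modulus, we see that one of them is a combination of the others with coefficients in $[-1,1]$. By symmetry, with probability at least $\eta_1=\eta^{n+1}/(n+1)$ all the pairs lie in $G$ and $b_0$ is such a combination. Fix $b_1,\dots,b_n$ for which the conditional probability of this event is at least $\eta_1$, and put
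\[
X=\{a\colon |B(a,b_i)|\le\rho\text{ for }1\le i\le n\},\qquad Y=\Bigl\{\sum_{i=1}^nt_ib_i\colon|t_i|\le1\Bigr\}.
\]
These sets are convex and symmetric, and $|B|\le n\rho$ on $X\times Y$. The pairs $(a,b_0)\in(E\cap X)\times Y$ with $a+b_0\in E$ have measure at least $\eta_1|E|^2$. Changing variables to $(a,z)=(a,a+b_0)$, we find $z\in E$ such that $E'=E\cap X\cap(z-Y)$ has measure at least $\eta_1|E|$. Since $E'-E'\subset2X\cap2Y$,
\begin{equation}\label{eq:gram}
|B(v,v')|\le4n\rho\qquad\text{for all }v,v'\in E'-E'.
\end{equation}

Fix $x_0\in E'$ and consider the matrices $A$ whose columns lie in $E'-x_0$. By \eqref{eq:gram} the entries of $A^TJA$ are $O(\rho)$, so the supremum of $|\det A|$ is finite. It is positive because $|E'|>0$. Choose $A$ with $|\det A|$ at least half the supremum. Cramer's rule gives $E'-x_0\subset A[-2,2]^n$. The symmetric matrix $A^TJA$ has the signature of $J$, so by the spectral theorem it equals $N^TJN$ for an invertible $N$ with $\|N\|\lesssim\sqrt\rho$. Then $L=AN^{-1}\in\mathcal L$ and $L^{-1}(E'-x_0)\subset N[-2,2]^n$.
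\end{proof}

\section{Comparison with the cone}\label{sec:cone}

In this section $p=p^*$. Let $\mathcal D$ be the set of $\varphi$ with $\hat\varphi\in C_c^\infty(\R^n\setminus\{0\})$. It is dense in $L^{p'}$.

\begin{lemma}\label{lem:conv}
If $\varphi\in\mathcal D$, then $T_\eps T_\eps^*\varphi\to T_0T_0^*\varphi$ in $L^{p}$ as $\eps\to0^+$.
\end{lemma}
\begin{proof}
Fourier inversion in $\eps$ gives
\[
T_\eps T_\eps^*\varphi(x)=(2\pi)^{n-1}\int_\R e^{-is\eps/2}\,\cU_s\varphi(x)\dd s .
\]
The families $\{\cU_s\varphi\}_{|s|\le1}$ and $\{e^{-iQ/2s}\varphi\}_{|s|\ge1}$ are bounded in the Schwartz class. With \eqref{eq:disp}, this shows that $|\cU_s\varphi(x)|\lesssim_\varphi(1+|s|+|x|)^{-n/2}$. We obtain pointwise convergence, and the uniform bound $|T_\eps T_\eps^*\varphi(x)|\lesssim_\varphi(1+|x|)^{-(n-2)/2}$. As $p-2=4/(n-2)$, this bound and Lemma \ref{lem:trace} give
\[
\int_{r\le|x|\le2r}|T_\eps T_\eps^*\varphi|^p\lesssim_\varphi r^{-2}\cdot r .
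\]
The tails are therefore uniformly small in $L^p$, and the lemma follows by dominated convergence on balls.
\end{proof}

\begin{prop}\label{prop:cone}
We have $\HH_p\ge\CC$. If $\HH_p=\CC$, then compactness fails at $p$.
\end{prop}
\begin{proof}
Take $\varphi\in\mathcal D$ with $\|\varphi\|_{p'}=1$ and $\|T_0^*\varphi\|_2$ close to $\CC$. By Lemma \ref{lem:conv}, $\|T_\eps^*\varphi\|_2\to\|T_0^*\varphi\|_2$, which proves the inequality.

Let $F_\eps=T_\eps^*\varphi/\|T_\eps^*\varphi\|_2$, and let $f_\eps$ correspond to it under \eqref{eq:scaling}. Then $\|Tf_\eps\|_p\ge\|T_\eps^*\varphi\|_2$. Since $T_\eps F_\eps$ converges in $L^p$, the $L^p$ norm of $Tf_\eps$ outside any ball about the origin tends to zero. Thus $Tf_\eps\to0$ in measure. If $\HH_p=\CC$, a diagonal choice of $\varphi$ and $\eps$ gives an extremizing sequence with $Tf_k\to0$ in measure. This property is unaffected by symmetries, and it excludes convergence to an extremizer.
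\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}(ii)]
Here $Q=\xi_1^2+\xi_2^2-\xi_3^2$. For $\eps\ge0$, in the coordinates $\xi=(\sqrt{\eps+\tau^2}\,e^{i\theta},\tau)$ we have $\dd\mu_\eps=\dd\theta\dd\tau$. The Fourier transform of $\mu_\eps$ in the first two variables is thus $2\pi J_0(r\sqrt{\eps+\tau^2})$, where $r=|(x_1,x_2)|$ and $J_0$ is the Bessel function. The substitution $t=r\cos\theta$ shows that
\[
\int_{-r}^re^{-it\tau}\frac{\cos\sqrt{\eps(r^2-t^2)}}{\sqrt{r^2-t^2}}\dd t
=\frac12\int_0^{2\pi}e^{-ir(\tau\cos\theta+\sqrt\eps\sin\theta)}\dd\theta=\pi J_0(r\sqrt{\eps+\tau^2}).
\]
Hence $\widehat{\mu_\eps}$ is the locally integrable function
\[
K_\eps=4\pi\,Q^{-1/2}\cos\bigl(\sqrt{\eps Q}\bigr)\one_{\{Q>0\}},
\]
and for $g\in C_c^\infty$ we have
\begin{equation}\label{eq:kernel}
\|T_\eps^*g\|_2^2=\iint K_\eps(x-y)g(y)\overline{g(x)}\dd x\dd y .
\end{equation}
As $K_0\ge0$, Fatou's lemma gives $\iint K_0(x-y)|g(x)g(y)|\le\CC^2\|g\|_{6/5}^2$ for all $g\in L^{6/5}$. As $|K_1|\le K_0$, identity \eqref{eq:kernel} for $\eps=1$ extends to $L^{6/5}$ by continuity. But $|K_1|<K_0$ almost everywhere on $\{K_0>0\}$. Therefore $\|T^*g\|_2<\CC\|g\|_{6/5}$ for every $g\ne0$.

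Together with Proposition \ref{prop:cone}, this gives $\HH_6=\CC$. If $f$ were an extremizer, then $g=|Tf|^4Tf$ would satisfy $\|T^*g\|_2=\HH_6\|g\|_{6/5}$, which we have just excluded.
\end{proof}

\section{Comparison with the saddle}\label{sec:saddle}

In this section $Q=\xi_1^2+\xi_2^2-\xi_3^2$. For $\eta\in\R^2$ put $q(\eta)=\eta_1^2-\eta_2^2$, and for $x=(x_1,x')\in\R\times\R^2$ let
\[
\cE_\pm F(x)=\int_{\R^2}e^{i(x'\cdot\eta\mp x_1q(\eta)/2)}F(\eta)\dd\eta .
\]
The constant $\PP$ is the common norm of $\cE_\pm\colon L^2(\R^2)\to L^4(\R^3)$. Since $\pi^2/(2\sqrt2\log2)=5.034\ldots$, the two propositions below imply \eqref{eq:strict}.

\subsection{An upper bound for the saddle}
We write the $L^4$ norm as the integral of a positive definite function which satisfies a functional equation, and then use only these two properties. This is in the spirit of the linear programming bounds of \cite{CE}.

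\begin{prop}\label{prop:saddle}
$\displaystyle\quad\PP^4\le(2\pi)^3\,\frac{\pi^2}{3\sqrt2\,\log2}.$
\end{prop}
\begin{proof}
Let $F\in C_c^\infty(\R^2)$ with $\|F\|_2=1$. By Plancherel's theorem,
\[
\frac{\|\cE_\pm F\|_4^4}{(2\pi)^3}\le\int|F(\eta)F(\eta+a)F(\eta+b)F(\eta+a+b)|\,\delta(a_1b_1-a_2b_2)\dd\eta\dd a\dd b .
\]
For $a\ne0$, the Dirac mass restricts $b$ to the line $b=s\tilde a$, where $\tilde a=(a_2,a_1)$, and induces the measure $\dd s$ on it. The right side thus equals $\int_\R I(s)\dd s$, where
\[
I(s)=\langle\Psi_0,\Psi_s\rangle_{L^2(\R^4)},\qquad\Psi_s(\eta,a)=|F(\eta+s\tilde a)F(\eta+a+s\tilde a)| .
\]
Translating $\eta$ shows that $\langle\Psi_s,\Psi_{s'}\rangle=I(s'-s)$. The function $I$ is continuous and even, and $0\le I\le I(0)=1$. Changing variables from $a$ to $b=s\tilde a$, so that $a=\tilde b/s$, gives
\begin{equation}\label{eq:cross}
I(s)=s^{-2}I(1/s).
\end{equation}
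In particular $I(s)\le s^{-2}$ and $\int_0^\infty I(s)\log s\dd s=0$.

For every $t>0$,
\begin{equation}\label{eq:alt}
0\le\lim_{N\to\infty}\frac1N\Bigl\|\sum_{l=1}^N(-1)^l\Psi_{lt}\Bigr\|_2^2=1+4\sum_{l\ge1}I(2lt)-2\sum_{l\ge1}I(lt).
\end{equation}
For $x,y>0$ put $G(x,y)=x^{-2}I(\sqrt2\,y/x)$. This function is homogeneous of degree $-2$ and is at most $\max(x,y)^{-2}$. By \eqref{eq:cross}, $j^{-2}I(l/(\sqrt2j))=2G(l,j)$. Take $t=1/(\sqrt2j)$ in \eqref{eq:alt}, multiply by $j^{-2}$ and sum over $1\le j\le N$. The terms with $l\le N$ cancel, and we are left with
\[
0\le\sum_{j=1}^N\frac1{j^2}+4\sum_{1\le j\le N<l}\bigl(G(j,l)-G(l,j)\bigr).
\]
By homogeneity the last sum is a Riemann sum of mesh $1/N$. By dominated convergence it tends to
\begin{align*}
\int_0^1\!\!\int_1^\infty\bigl(G(x,y)-G(y,x)\bigr)\dd y\dd x&=\int_0^\infty I(\sqrt2\,r)\log r\dd r\\
&=-\frac{\log2}{4\sqrt2}\int_\R I(s)\dd s .
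\end{align*}
Hence $\frac{\log2}{\sqrt2}\int_\R I\le\frac{\pi^2}6$, which is the assertion.
\end{proof}

\subsection{Calculation of a double convolution}
The coordinates used next exploit the orthogonality behind Foschi's identity for the sphere \cite{Fo2}.

\begin{prop}\label{prop:lower}
$\quad\HH_4^4>5.14\,(2\pi)^3.$
\end{prop}
\begin{proof}
Let $f(\xi)=e^{-\xi_3^2/4}$. Then $\|f\|_{L^2(\mu)}^4=8\pi^3$. Since $f$ is even, $\|Tf\|_4^4=(2\pi)^3\Lambda$, where
\[
\Lambda=\|f\mu*f\mu\|_2^2=\int\delta(\xi^1+\xi^2+\xi^3+\xi^4)\prod_{i=1}^4f(\xi^i)\dd\mu(\xi^i).
\]
Write the four points as $a+b+c$, $a-b-c$, $-a+b-c$ and $-a-b+c$. This substitution has Jacobian $4^3$. The four constraints $\frac12(Q(\xi^i)-1)$ are obtained from the four arguments of the Dirac masses below by a Hadamard matrix, whose determinant has modulus $16$. Therefore
\begin{multline*}
\Lambda=4\int e^{-a_3^2-b_3^2-c_3^2}\,\delta\bigl(\tfrac12(Q(a)+Q(b)+Q(c)-1)\bigr)\\
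\times\delta(B(a,b))\,\delta(B(a,c))\,\delta(B(b,c))\dd a\dd b\dd c .
\end{multline*}
Two vectors on which $Q$ is negative are never $B$-orthogonal. So $\Lambda$ is at least three times the contribution of the region $Q(c)<0$.

In that region write $c=\gamma\nu$, with $\gamma\in\R$ and $\nu=(e^{i\vartheta}\sinh\varrho,\cosh\varrho)$, $\varrho>0$. Then $\dd c=\gamma^2\sinh\varrho\dd\gamma\dd\varrho\dd\vartheta$. The last two Dirac masses cancel the factor $\gamma^2$ and confine $a,b$ to the plane $B$-orthogonal to $\nu$. On this plane $B$ is Euclidean, with orthonormal basis $(e^{i\vartheta}\cosh\varrho,\sinh\varrho)$, $(ie^{i\vartheta},0)$. Let $e,e'$ be this basis rotated by an angle $\omega$. Then
\[
a=\alpha e,\qquad b=\beta e',\qquad \delta(B(a,b))\dd a\dd b=\tfrac12\dd\alpha\dd\beta\dd\omega,
\]
where $\alpha,\beta\in\R$ and $0\le\omega<2\pi$. The point $z=(e_3,e_3')=\sinh\varrho\,(\cos\omega,-\sin\omega)$ satisfies $\nu_3^2=1+|z|^2$ and $\sinh\varrho\dd\varrho\dd\omega=\dd z/\nu_3$. Integrating in $\vartheta$, we get
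\[
\Lambda\ge12\pi\int\!\!\int_{\R^2}e^{-\alpha^2z_1^2-\beta^2z_2^2-\gamma^2(1+|z|^2)}\frac{\dd z}{\sqrt{1+|z|^2}}\dd\mu(\alpha,\beta,\gamma).
\]
Insert $(1+|z|^2)^{-1/2}=\pi^{-1/2}\int_\R e^{-w^2(1+|z|^2)}\dd w$ and integrate in $z$. With $y=\gamma^2+w^2$ and $(\alpha,\beta)=\sqrt{1+\gamma^2}\,(\cos\theta,\sin\theta)$, this gives
\[
\Lambda\ge12\pi^{3/2}\int_{\R^2}e^{-y}\int_0^{2\pi}\frac{\dd\theta}{\sqrt{(y+\alpha^2)(y+\beta^2)}}\dd\gamma\dd w .
\]
Put $Y=1+y+\gamma^2$. Then
\[
(y+\alpha^2)(y+\beta^2)=yY\cos^22\theta+\tfrac14(y+Y)^2\sin^22\theta .
\]
By Gauss's formula, the $\theta$ integral is $2\pi$ divided by the arithmetic-geometric mean of $\sqrt{yY}$ and $(y+Y)/2$. Replacing that mean by the arithmetic mean, we see that the integral is at least $8\pi(\sqrt y+\sqrt Y)^{-2}$. Polar coordinates in $(\gamma,w)$ now give $\Lambda/(8\pi^3)\ge12\sqrt\pi\,\mathcal J$, where
\begin{equation}\label{eq:J}
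\mathcal J=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^\infty\frac{e^{-y}\dd y\dd\phi}{\bigl(\sqrt y+\sqrt{1+y(1+\cos^2\phi)}\bigr)^2}.
\end{equation}
Lemma \ref{lem:J} in the appendix shows that $\mathcal J>0.242$, and $12\sqrt\pi\cdot0.242>5.14$.
\end{proof}

\section{Dyadic refinements and discarding vanishing}\label{sec:dyadic}

We return to general $n$ and $Q$, and set $P=(Q-1)/2$. We decompose $\delta(P)=\frac1{2\pi}\int e^{isP}\dd s$ dyadically in $s$, as is done for nonelliptic symbols in \cite{JKL}, and combine this with an atomic decomposition in the manner of Keel and Tao \cite{KT}.

Let $\chi\in C^1(\R)$ be supported in $\{\frac12\le|s|\le2\}$, and put $\psi(t)=\frac1{2\pi}\int\chi(s)e^{ist}\dd s$. For $\la>0$ and $h,h'\in L^1\cap L^2$ define
\begin{equation}\label{eq:A}
\begin{split}
\cA_\la^\chi(h,h')&=\frac1\la\int\psi(P/\la)\,\hat h\,\overline{\widehat{h'}}\dd\xi\\
&=(2\pi)^{n-1}\int\chi(\la s)e^{-is/2}\langle\cU_sh,h'\rangle\dd s .
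\end{split}
\end{equation}

\begin{lemma}\label{lem:A}
Let $\kappa(\la)=\la^{n/2-1}\min(1,\la^{1/2})$. Then
\[
|\cA_\la^\chi(h,h')|\lesssim\|\chi\|_{C^1}\min\bigl(\la^{-1}\|h\|_2\|h'\|_2,\ \kappa(\la)\|h\|_1\|h'\|_1\bigr).
\]
\end{lemma}
\begin{proof}
The first bound holds because $\cU_s$ is unitary. For the second, the convolution kernel of the form is a linear combination of
\[
\la^{n/2-1}\int_{\pm s>0}\chi(s)|s|^{-n/2}e^{-i(s+r/s)/2\la}\dd s,\qquad r=\la^2Q(x).
\]
If $|r|\le\frac18$, the derivative of $s+r/s$ is monotone and at least $\frac12$ on each interval of integration. Otherwise the second derivative has modulus at least $\frac1{32}$. In both cases van der Corput's lemma \cite[Chapter VIII]{St} shows that the integral is $O(\|\chi\|_{C^1}\min(1,\la^{1/2}))$.
\end{proof}

From now on we fix a smooth $\chi$ as above with $\sum_{\la\in2^\Z}\chi(\la s)=1$ for $s\ne0$, and write $\cA_\la=\cA_\la^\chi$. Then
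\begin{equation}\label{eq:sum}
\langle T^*h,T^*h'\rangle=\sum_{\la\in2^\Z}\cA_\la(h,h').
\end{equation}
For Schwartz functions this is Fourier inversion, since $\langle\cU_sh,h'\rangle=O((1+|s|)^{-n/2})$ is integrable. Lemma \ref{lem:A} extends it to $L^1\cap L^2$.

An \emph{$M$-atom} is a function $h$ with $|h|\le1$ which vanishes outside a set of measure at most $M$. Let $\la_M$ solve $M\la_M\kappa(\la_M)=1$, that is,
\[
\la_M=M^{-2/n}\quad(M\le1),\qquad\la_M=M^{-2/(n+1)}\quad(M\ge1).
\]
Define $w_M>0$ by $w_M^2=M/\la_M=M^2\kappa(\la_M)$. For $p_*\le p\le p^*$ we have
\begin{equation}\label{eq:w}
w_MM^{-1/p'}=\min\bigl(M^{1/p-1/p^*},M^{1/p-1/p_*}\bigr)\le1 .
\end{equation}
The function $\kappa(\la)\la^{-1/2}$ is nondecreasing. So Lemma \ref{lem:A} shows that for an $M$-atom $h$ and any admissible cutoff $\tilde\chi$,
\begin{equation}\label{eq:diag}
|\cA^{\tilde\chi}_\la(h,h)|\lesssim\|\tilde\chi\|_{C^1}\,w_M^2\min\bigl(\la_M/\la,\ (\la/\la_M)^{1/2}\bigr).
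\end{equation}
Atoms of different sizes interact weakly.

\begin{lemma}\label{lem:off}
Let $h$ be an $M$-atom and $h'$ an $M'$-atom, with $M\le M'$. With $\sigma=1/(2n(n+1))$,
\[
|\langle T^*h,T^*h'\rangle|\lesssim(M/M')^{\sigma}w_Mw_{M'} .
\]
\end{lemma}
\begin{proof}
Write $|\psi(t)|^2=\frac1{2\pi}\int\chi_1(s)e^{ist}\dd s$, where $\chi_1$ is smooth and supported in $[-4,4]$. The cutoffs $\chi_{\la,\la'}(s)=\chi(s)\chi_1(\la s/\la')$ vanish when $\la>8\la'$, so they are bounded in $C^1$. By \eqref{eq:diag},
\[
\|\psi(P/\la)\hat h\|_2^2=\la\sum_{\la'\in2^\Z}\cA_{\la'}^{\chi_{\la,\la'}}(h,h)\lesssim\la\,w_M^2 .
\]
The Cauchy--Schwarz inequality in \eqref{eq:A} then gives
\[
|\cA_\la(h,h')|\lesssim w_Mw_{M'}(\la_{M'}/\la)^{1/2}.
\]
Let $r=\la_M/\la_{M'}\ge(M'/M)^{2/(n+1)}$. Since $\kappa(\la_M)\ge r^{1/2}\kappa(\la_{M'})$, Lemma \ref{lem:A} also gives
\[
|\cA_\la(h,h')|\lesssim MM'\kappa(\la)\le w_Mw_{M'}\,r^{-1/4}\,\kappa(\la)/\kappa(\la_{M'}).
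\]
In \eqref{eq:sum}, use the first estimate for $\la>\la_0:=r^{1/(2n)}\la_{M'}$ and the second for $\la\le\la_0$. As $\kappa(\la_0)\le r^{(n-1)/(4n)}\kappa(\la_{M'})$, both sums are $O(r^{-1/(4n)}w_Mw_{M'})$.
\end{proof}

\begin{prop}\label{prop:select}
Let $p_*\le p\le p^*$, $\|f\|_2=1$ and $u=Tf$, and suppose that $\|u\|_p\ge\HH_p/2$. Then there are $M>0$, an $M$-atom $h$ and $\la\asymp\la_M$ such that
\begin{equation}\label{eq:select}
|h|\lesssim M^{1/p}|u|,\qquad|\cA_\la(h,h)|\gtrsim M/\la .
\end{equation}
Moreover, $M\gtrsim1$ if $p<p^*$, and $M\lesssim1$ if $p>p_*$.
\end{prop}
\begin{proof}
For $j\in\Z$ let $t_j=\inf\{t>0\colon|\{|u|>t\}|\le2^{j-1}\}$ and $\Omega_j=\{t_{j+1}<|u|\le t_j\}$. Then $|\Omega_j|\le2^j$ and $\sum_j2^jt_j^p\lesssim\|u\|_p^p\lesssim1$. Decompose
\[
g:=|u|^{p-2}u=\sum_jt_j^{p-1}h_j,\qquad h_j=t_j^{1-p}g\one_{\Omega_j},
\]
omitting indices with $t_j=0$. Each $h_j$ is a $2^j$-atom, and $|h_j|\le|u|/t_j$. Put
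\[
c_j=2^{j/p'}t_j^{p-1},\qquad b_j=t_j^{p-1}\|T^*h_j\|_2,\qquad b=\sup_jb_j .
\]
Then $\sum_jc_j^{p'}\lesssim1$. The quantity $(t_jt_l)^{p-1}|\langle T^*h_j,T^*h_l\rangle|$ is at most $b^2$. By Lemma \ref{lem:off} and \eqref{eq:w}, it is also $O(2^{-\sigma|j-l|}c_jc_l)$. Since $\langle T^*g,f\rangle=\|u\|_p^p$, a geometric mean of the two bounds yields
\[
1\lesssim\|T^*g\|_2^2\lesssim b^{2-p'}\sum_{j,l}\bigl(2^{-\sigma|j-l|}c_jc_l\bigr)^{p'/2}\lesssim b^{2-p'} .
\]
Choose $j$ with $b_j\gtrsim1$, and let $M=2^j$ and $h=h_j$. By Lemma \ref{lem:off},
\[
1\lesssim b_j\lesssim c_j\cdot w_MM^{-1/p'} .
\]
Both factors on the right are bounded, so both are comparable to $1$. From $c_j\asymp1$ we get $t_j\asymp M^{-1/p}$, and hence the first part of \eqref{eq:select}. From \eqref{eq:w} we get the bounds on $M$. Finally $\|T^*h\|_2^2\gtrsim w_M^2$. By \eqref{eq:sum} and \eqref{eq:diag}, some $\la\asymp\la_M$ has $|\cA_\la(h,h)|\gtrsim w_M^2\asymp M/\la$.
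\end{proof}

When $M$ is not large, a substantial part of this atom lies in a Lorentz image of a ball of volume comparable to $M$. To see this we pass from the $TT^*$ kernel to an $L^4$ norm, a device that Mockenhaupt and Tao \cite{MT} used for paraboloids over finite fields.

\begin{prop}\label{prop:ball}
In Proposition \ref{prop:select}, suppose that $M\le M_0$. Then there are $x_0\in\R^n$ and $L\in\mathcal L$ with
\[
\int_{|x|\le1}M^{1/p}|u(x_0+M^{1/n}Lx)|\dd x\gtrsim_{M_0}1 .
\]
\end{prop}
\begin{proof}
Constants may depend on $M_0$, so $\la\asymp M^{-2/n}$. The function $k(x)=h(M^{1/n}x)$ is a $1$-atom, and $\langle\cU_sh,h\rangle=M\langle\cU_{sM^{-2/n}}k,k\rangle$. By \eqref{eq:A} and \eqref{eq:select},
\[
1\lesssim\int_{|s|\asymp1}|\langle\cU_sk,k\rangle|\dd s\le\int_{|s|\asymp1}\|\cU_sk\|_4\dd s .
\]
Apply H\"older's inequality in $s$, then \eqref{eq:disp} with $t=-1/s$, and then Plancherel's theorem. We obtain
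\begin{align*}
1&\lesssim\int_\R e^{-t^2/2}\bigl\|(e^{itQ/2}k)^\wedge\bigr\|_4^4\dd t\\
&=(2\pi)^{n+1/2}\int e^{-B(a,b)^2/2}\,k(x)k(x+a+b)\overline{k(x+a)k(x+b)}\dd x\dd a\dd b .
\end{align*}
The last integrand has modulus at most $1$ and vanishes outside a set of measure at most $1$. Take $\rho$ large and $c>0$ small. We may then discard the triples for which $|B(a,b)|>\rho$, or for which $|k|<c$ at some vertex, and keep half of the lower bound. Thus $E=\{|k|\ge c\}$ satisfies the hypothesis of Lemma \ref{lem:par} with $|E|\asymp\eta\asymp\rho\asymp1$.

The resulting set $L^{-1}E'$ has measure $\gtrsim1$ and bounded diameter. So $|k\circ L|$ has integral $\gtrsim1$ over some unit ball, and the first part of \eqref{eq:select} finishes the proof.
\end{proof}

\section{Convergence to the cone and proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:conv-cone}

Let $\{f_k\}_k$ be an extremizing sequence and $u_k=Tf_k$. For large $k$, let $M_k$ and $\la_k$ be given by Proposition \ref{prop:select}. The next lemma plays the role of the criterion of Fanelli, Vega and Visciglia \cite{FVV}.

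\begin{lemma}\label{lem:compact}
If $M_k$ stays in a compact subset of $(0,\infty)$ along a subsequence, then a further subsequence of $\{f_k\}_k$ converges after symmetries are applied.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:ball}, after applying symmetries we may assume that the integrals of $|u_k|$ over a fixed ball are bounded below. Pass to a subsequence such that $f_k\rightharpoonup f$ and, by Lemma \ref{lem:loc}, $u_k\to u=Tf$ in $L^2_{\rm loc}$ and almost everywhere. Then $f\ne0$, and $|u_k|^{p-2}u_k\rightharpoonup|u|^{p-2}u$ in $L^{p'}$. Lemma \ref{lem:EL} gives $T^*(|u|^{p-2}u)=\HH_p^pf$. Pairing with $f$, we find
\[
\HH_p^p\|f\|_2^2=\|u\|_p^p\le\HH_p^p\|f\|_2^p .
\]
As $p>2$, this forces $\|f\|_2\ge1$. The weak convergence is therefore strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
For $p_*<p<p^*$, Proposition \ref{prop:select} gives $M_k\asymp1$. Apply Lemma \ref{lem:compact}.
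\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $p=p^*$, so that $M_k\lesssim1$. In view of Proposition \ref{prop:cone} and Lemma \ref{lem:compact}, it suffices to show that $M_k\to0$ implies $\HH_p\le\CC$.

Apply the symmetries from Proposition \ref{prop:ball}, and then \eqref{eq:scaling} with $\eps_k=M_k^{2/n}$. We obtain unit vectors $F_k\in L^2(\mu_{\eps_k})$ for which $U_k=T_{\eps_k}F_k$ satisfies
\[
\|U_k\|_p\to\HH_p,\qquad\int_{|x|\le1}|U_k|\gtrsim1 .
\]
By Lemma \ref{lem:loc}, along a subsequence $U_k\to U$ in $L^2_{\rm loc}$ and almost everywhere, and $0<\|U\|_p\le\HH_p$. Then $G_k=|U_k|^{p-2}U_k$ converges weakly in $L^{p'}$ to $G=|U|^{p-2}U$. For $\varphi\in\mathcal D$, Lemmas \ref{lem:EL} and \ref{lem:conv} give
\[
\HH_p^p\langle U,\varphi\rangle=\lim_k\HH_p^p\langle F_k,T_{\eps_k}^*\varphi\rangle=\lim_k\langle G_k,T_{\eps_k}T_{\eps_k}^*\varphi\rangle=\langle G,T_0T_0^*\varphi\rangle .
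\]
Therefore $\HH_p^p\|U\|_p\le\CC^2\|U\|_p^{p-1}\le\CC^2\HH_p^{p-2}\|U\|_p$, and so $\HH_p\le\CC$.
\end{proof}

\section{Convergence to the saddle and proof of Theorem \ref{thm:3}}\label{sec:conv-saddle}

Now $Q=\xi_1^2+\xi_2^2-\xi_3^2$ and $p=4$, and we study the case of large $M$. By \cite[Theorem 1.1]{BOS}, the operator $T$ maps $L^r(\mu)$ boundedly into $L^s(\R^3)$ whenever $2r'\le s\le3r'$, $s\ge r$, $s>\frac{10}3$ and $(r,s)\ne(4,4)$. We take $(r,s)=(\frac73,\frac72)$. Duality and scaling give
\begin{equation}\label{eq:BOS}
\|\hat h\|_{L^{7/4}(\mu_\eps)}\lesssim\|h\|_{7/5},\qquad\tfrac12\le\eps\le2 .
\end{equation}
Let $D_\la=\operatorname{diag}(\la^{-1},\la^{-1/2},\la^{-1/2})$.

\begin{lemma}\label{lem:tube}
In Proposition \ref{prop:select}, suppose that $M$ is sufficiently large. Then there are $x_0\in\R^3$ and $L\in\mathcal L$ with
\[
\int_{|x|\le1}\la^{-1/2}|u(x_0+LD_\la x)|\dd x\gtrsim1 .
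\]
\end{lemma}
\begin{proof}
Here $\la\asymp M^{-1/2}$, $\|\hat h\|_\infty\le M$ and $\|\hat h\|_2^2\lesssim M$. By \eqref{eq:A}, \eqref{eq:select} and the decay of $\psi$, there is a constant $C$ such that
\[
\int_N|\hat h|^2\gtrsim M,\qquad N=\{|P|\le C\la\}.
\]
Integrating \eqref{eq:BOS} in $\eps$ gives $\int_N|\hat h|^{7/4}\lesssim\la M^{5/4}\asymp M^{3/4}$. The part of $N$ where $|\hat h|<cM$ thus contributes $O(c^{1/4}M)$ to $\int_N|\hat h|^2$. For a small constant $c$, the set $E=\{\xi\in N\colon|\hat h(\xi)|\ge cM\}$ therefore satisfies $\int_E|\hat h|^2\gtrsim M$ and $|E|\asymp M^{-1}$.

Define $v$ by $\hat v=\hat h\one_E$. Then $M\lesssim|\langle v,h\rangle|\le M^{3/4}\|v\|_4$, and so
\[
M\lesssim\|v\|_4^4\lesssim M^4\|\one_E*\one_E\|_2^2 .
\]
The parallelograms in $E$ thus have measure $\gtrsim|E|^3$. Each of them satisfies
\[
|B(a,b)|=|P(\xi)-P(\xi+a)-P(\xi+b)+P(\xi+a+b)|\le4C\la .
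\]
We apply Lemma \ref{lem:par} and compose $h$ and $u$ with an element of $\mathcal L$. We may then assume that $E$ has a subset $E'$ with $|E'|\gtrsim\la^2$ and $\operatorname{diam}E'\lesssim\la^{1/2}$.

Fix $\xi^0\in E'$. For $\xi\in E'$,
\[
B(\xi^0,\xi-\xi^0)=P(\xi)-P(\xi^0)-\tfrac12Q(\xi-\xi^0)=O(\la).
\]
So $E'$ lies in a slab of thickness $O(\la/|\xi^0|)$. It follows that $\la^2\lesssim|E'|\lesssim\la^2/|\xi^0|$, that is, $|\xi^0|\lesssim1$. Since $Q(\xi^0)\asymp1$, an element of $\mathcal L$ of bounded norm moves $\xi^0$ to the $\xi_1$-axis. After this second change, $D_\la E'$ has bounded diameter and measure $\gtrsim1$.

The function $k=h\circ D_\la$ has $\|k\|_1\lesssim1$, and $|\hat k|\gtrsim1$ on $D_\la E'$. Let $\varphi$ be a fixed Schwartz function with $\hat\varphi=1$ on a sufficiently large ball. Convolving $k$ with a modulation of $\varphi$ and using Plancherel's theorem, we get
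\[
1\lesssim\bigl\||k|*|\varphi|\bigr\|_2^2\lesssim\bigl\||k|*|\varphi|\bigr\|_\infty\lesssim\sup_y\int_{|x-y|\le1}|k(x)|\dd x .
\]
Since $|h|\lesssim\la^{-1/2}|u|$, the lemma follows.
\end{proof}

The factor $\frac32$ in the next statement comes from antipodal concentration, as it does for the sphere in \cite{CS,FLS}.

\begin{prop}\label{prop:anti}
If $M_k\to\infty$ for some extremizing sequence, then $\HH_4^4\le\frac32\PP^4$.
\end{prop}
\begin{proof}
We write $\la=\la_k\to0$, and apply the symmetries given by Lemma \ref{lem:tube}. For $\zeta=(\zeta_1,\eta)\in\R\times\R^2$ let
\[
P_k(\zeta)=\la^{-1}P(D_\la^{-1}\zeta)=\tfrac12\bigl(\la\zeta_1^2-\la^{-1}+q(\eta)\bigr),
\]
and put $S_k=T_{P_k}$ and $F_k=\la^{1/2}f_k\circ D_\la^{-1}$. Then $S_k$ has norm $\HH_4$ and $\|F_k\|_2=1$. The functions $U_k=S_kF_k=\la^{-1/2}u_k\circ D_\la$ satisfy
\begin{equation}\label{eq:Uk}
\|U_k\|_4\to\HH_4,\qquad\int_{|x|\le1}|U_k|\gtrsim1 .
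\end{equation}

Over the disk $|\eta|\le\la^{-1/4}$, the surface $\{P_k=0\}$ consists of the two graphs $\zeta_1=\pm\la^{-1}\sqrt{1-\la q(\eta)}$. A function $\varphi(\eta)$ placed on one of them has extension
\begin{equation}\label{eq:graph}
e^{\pm ix_1/\la}\int e^{i(x'\cdot\eta\mp x_1q_\la(\eta)/2)}\frac{\varphi(\eta)\dd\eta}{\sqrt{1-\la q(\eta)}},
\end{equation}
where $q_\la=2\la^{-1}(1-\sqrt{1-\la q})\to q$ in $C^\infty_{\rm loc}$. Along a subsequence, the restrictions of $F_k$ to the two graphs converge weakly in $L^2(\R^2)$ to functions $F^\pm$. The masses $m_\pm=\|F^\pm\|_2^2$ satisfy $m_++m_-\le1$. Set
\[
v_\pm=\cE_\pm F^\pm,\qquad V_k=e^{ix_1/\la}v_++e^{-ix_1/\la}v_- .
\]

We claim that $U_k-V_k\to0$ in $L^2_{\rm loc}$. For fixed $R$, the contribution of $|\eta|\le R$ to this difference tends to zero pointwise and boundedly, by \eqref{eq:graph}. By Lemma \ref{lem:trace}, the contributions of $|\eta|>R$ to $U_k$ and to $v_\pm$ are $O(R^{-1/2})$ in $L^2$ of any fixed cube. This proves the claim, and \eqref{eq:Uk} then shows that $m_++m_->0$.

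Both sequences are bounded in $L^4$, so $U_k-V_k\to0$ in $L^3_{\rm loc}$. Hence $|U_k|^2U_k-|V_k|^2V_k\to0$ in $L^1_{\rm loc}$. Expanding $|V_k|^2V_k$ and using the Riemann--Lebesgue lemma, we find that
\[
e^{\mp ix_1/\la}|U_k|^2U_k\rightharpoonup(|v_\pm|^2+2|v_\mp|^2)v_\pm\quad\text{in }L^{4/3}.
\]

Let $\varphi\in C_c^\infty(\R^2)$. The integral in \eqref{eq:graph} converges pointwise to $\cE_\pm\varphi$. Since $q$ is nondegenerate, stationary phase \cite[Chapter VIII]{St} bounds it by $C_\varphi(1+|x|)^{-1}$, uniformly for small $\la$. It therefore converges in $L^4(\R^3)$. Testing the conclusion of Lemma \ref{lem:EL} against $\varphi$, placed on either graph, we obtain
\[
\HH_4^4\langle F^\pm,\varphi\rangle=\int(|v_\pm|^2+2|v_\mp|^2)\,v_\pm\,\overline{\cE_\pm\varphi}\dd x .
\]
By density we may take $\varphi=F^\pm$. Adding the two identities gives
\begin{align*}
\HH_4^4(m_++m_-)&=\|v_+\|_4^4+\|v_-\|_4^4+4\|v_+v_-\|_2^2\\
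&\le\PP^4(m_+^2+m_-^2+4m_+m_-)\le\tfrac32\PP^4(m_++m_-)^2 .
\end{align*}
As $0<m_++m_-\le1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}(i)]
The range $4<p<6$ is covered by Theorem \ref{thm:1}. For $p=4$, Proposition \ref{prop:select} gives $M_k\gtrsim1$. Proposition \ref{prop:anti} and \eqref{eq:strict} show that $M_k$ does not tend to infinity. Lemma \ref{lem:compact} therefore applies.
\end{proof}

\appendix
\section{Estimation of an integral}

\begin{lemma}\label{lem:J}
The integral \eqref{eq:J} satisfies $\mathcal J>0.242$.
\end{lemma}
\begin{proof}
By Jensen's inequality, the mean over $\phi$ of the denominator in \eqref{eq:J} is at most
\[
\Theta(y)=1+\tfrac52y+2\sqrt y\sqrt{1+\tfrac32y}.
\]
The Cauchy--Schwarz inequality thus gives
\[
\Bigl(\int_0^\infty y^{-1/4}e^{-3y/2}\dd y\Bigr)^2\le\mathcal J\int_0^\infty y^{-1/2}e^{-2y}\,\Theta(y)\dd y .
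\]
The left side equals $\Gamma(\frac34)^2(\frac23)^{3/2}$. Since $\Gamma(\frac34)=1.2254\ldots$, it exceeds $0.816$. On the right,
\begin{gather*}
\int_0^\infty y^{-1/2}e^{-2y}\bigl(1+\tfrac52y\bigr)\dd y=\frac{13}8\sqrt{\frac\pi2}<2.037,\\
\int_0^\infty2e^{-2y}\sqrt{1+\tfrac32y}\dd y\le\frac{\sqrt7}2<1.323,
\end{gather*}
the second by Jensen's inequality again. Hence $\mathcal J>0.816/3.36>0.242$.
\end{proof}

\end{document}
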